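\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{claim}[prop]{Claim}
\newtheorem{remark}[prop]{Remark}
\newtheorem{definition}[prop]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\SRE}{\mathcal{E}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Os}{O^*}
\renewcommand{\P}{\mathsf{P}}

\begin{document}
\title[Uniqueness without convexity]{One-dimensional log and Riesz gases: uniqueness of the free energy minimiser without convexity}
\author{Claude}
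\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider the one-dimensional Riesz gas of exponent $-2<s\le0$, where $s=0$ is the log-gas, with an arbitrary smooth finite-range interaction added. We show that its free energy has a unique minimiser at every positive temperature. The minimiser is also the only stationary Gibbs state of finite energy, and it is the limit of the periodic gas. Together with work of Huesmann and M\"uller, this settles uniqueness for the pure Riesz gas in the whole long-range regime $-2<s<1$. The proof uses no convexity: it creates domain walls at a sub-logarithmic cost.
\end{abstract}
\maketitle

\section{Introduction and main result}

\subsection{The one-dimensional log and Riesz gases}
For $-2<s\le0$, let
\[
g(x):=\frac{|x|^{-s}}{s}\quad(s<0),\qquad g(x):=-\log|x|\quad(s=0).
\]
Away from the origin, the Fourier transform of $g$ is a positive multiple of $|k|^{s-1}$. Particles interacting through $g$ in a neutralising background form the log-gas if $s=0$, and the Coulomb gas if $s=-1$. See \cite{Lew} for a survey. We allow a short-range interaction on top of $g$.

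\begin{definition}[Admissible interactions]
A function $f$ of a point configuration $\C=\sum_i\delta_{x_i}$ is \emph{admissible} if, for some $r_0\ge1$ and $A>0$, it depends only on the restriction of $\C$ to $[-r_0,r_0]$, is a $C^2$ function of the positions $x_i\in\R$, and satisfies
\[
|f|+\sum_i|\partial_if|+\sum_{i,j}|\partial_i\partial_jf|\le A\big(1+\C([-r_0,r_0])^2\big).
\]
The associated formal energy is $\int f(\C-z)\,dz$.
\end{definition}

Every pair potential $w\in C^2_c(\R)$, of any sign and size, is covered: take $f=\sum_{i\ne j}\eta(x_i)w(x_i-x_j)$ with $\eta\in C_c^\infty$ of integral one. The functions $\exp(-\sum_i\varphi(x_i))$, with $0\le\varphi\in C_c^\infty$, are admissible too.

Let $g^N$ be the $N$-periodic function of mean zero whose non-zero Fourier modes are those of $g$. For $\beta>0$ and an $N$-periodic configuration $\C$ with points $x_1,\dots,x_N$ in $[0,N)$, set
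\begin{equation}\label{HN}
H_N:=\frac\beta2\Big(\sum_{i\ne j}g^N(x_i-x_j)+N\,(g^N-g)(0)\Big)+\int_0^Nf(\C-z)\,dz,\qquad Z_N:=\frac{e^{-N}}{N!}\int_{[0,N)^N} e^{-H_N}.
\end{equation}
The \emph{periodic gas} $\P_N$ is the law of $\C$ under the density proportional to $e^{-H_N}$. For $s=0$ and $f=0$ it is the circular $\beta$-ensemble.

\subsection{The free energy}
The free energy of a stationary point process $\P$ is
\[
\F^f(\P):=\frac\beta2\,\W(\P)+\E_\P[f]+\SRE(\P),
\]
where $\W$ is the Riesz energy per unit length and $\SRE$ is the specific relative entropy, see Section \ref{sec:def}. For $s=0$ and $f=0$, this is the functional that governs microscopic large deviations in the work of Lebl\'e and Serfaty \cite{LS}. They showed that the $\mathrm{Sine}_\beta$ process of \cite{VV} minimises it.

Erbar, Huesmann and Lebl\'e \cite{EHL} proved, by displacement convexity, that there is no other minimiser. (They write $\beta$ for our $\beta/2$.) Huesmann and M\"uller \cite{HM} made the convexity quantitative. They extended uniqueness to the kernels $|x|^{-s}$ with $0<s<1$ or $s>1$, and to a class of convex short-range potentials. For the log-gas, Assiotis \cite{Ass} showed that $\mathrm{Sine}_\beta$ is the only stationary finite-energy solution of the Dobrushin--Lanford--Ruelle (DLR) equations of \cite{DHLM}. Chabredier and Lebl\'e \cite{CL} proved a DLR variational principle, and replaced stationarity by a bound on the number variance. All these uniqueness proofs rest on the convexity of the interaction on $(0,\infty)$. This property fails for $-2<s<-1$, where $g$ is concave, and a short-range perturbation destroys it in general.

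For negative exponents, the Coulomb case is classical \cite{Kun,AM}. Dereudre and Digneaux \cite{DD} constructed infinite-volume limit points for $-2<s\le-1$ and proved rigidity properties, leaving uniqueness open. Pei \cite{Pei} obtained uniform displacement bounds and Gibbs limits for periodic Riesz gases. To our knowledge, uniqueness was open for all $s\in(-2,0)\setminus\{-1\}$, and for the log-gas with a non-convex perturbation.

\subsection{Main result}
\begin{theorem}\label{main}
Let $-2<s\le0$, let $\beta>0$ and let $f$ be admissible. Then $\F^f$ has a unique minimiser $\P^f$. Moreover:
\begin{enumerate}
\item $\P^f$ is the only stationary Gibbs state of finite energy (Definition \ref{def:Gibbs}).
\item As $N\to\infty$, $\P_N\to\P^f$ and $-\frac1N\log Z_N\to\min\F^f$.
\end{enumerate}
\end{theorem}

The case $s=0$, $f=0$ is the theorem of \cite{EHL}, see Lemma \ref{lem:elec}. Combining the case $f=0$ with \cite[Theorem~1.5]{HM}, which treats the electric free energy for $0<s<1$, gives the whole long-range regime.

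\begin{coro}
For every $s\in(-2,1)$ and every $\beta>0$, the free energy of the one-dimensional Riesz gas has a unique minimiser.
\end{coro}

No finite-range interaction can produce a first-order transition when $s\le0$.

\begin{coro}\label{cor:C1}
For $-2<s\le0$ and admissible $f,u$, the map $\tau\mapsto\min\F^{f+\tau u}$ is of class $C^1$ on $\R$.
\end{coro}

We do not prove Theorem \ref{main} for $0<s<1$ and general $f$. The point where our argument stops is indicated below.

\subsection{Elements of proof and plan of the paper}
\subsubsection*{Strategy of the proof}
We first prove that there is only one Gibbs state. Suppose that $\P_0\ne\P_1$ are two of them.
\begin{enumerate}
\item Say that a configuration has a \emph{domain wall} at $0$ if it looks like $\P_0$ on the left and like $\P_1$ on the right, up to distance $L/2$. Two walls cannot be at an intermediate distance from each other, so by stationarity this event has probability $O(1/L)$.
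\item We create a wall by exchanging the contents of $(0,L)$ between independent samples of $\P_0$ and $\P_1$. Each content then faces the wrong exterior. We compensate by a smooth transport, given by the fractional harmonic extension of the difference of the two exteriors.
\item At distance $\rho$ from the endpoints, the transport has size about $\rho^{s/2}$, and it changes the short-range energy by about $\rho^{s/2}$ per dyadic scale. This is summable for $s<0$. For $s=0$ the ergodic theorem reduces the sum to $o(\log L)$. Walls thus have probability at least $L^{-o(1)}$, which contradicts the first step. For $s>0$ the sum diverges like a power of $L$.
\end{enumerate}
Uniqueness of the minimiser then follows by varying $f$.

The first step is the classical Landau--Peierls heuristic. Deducing uniqueness from a bound on boundary energies is also classical, see \cite{BLP}. Integration by parts and transport are standard tools for log and Riesz gases \cite{Joh,BFG,Ser}. The decomposition \eqref{decomp} is of the type studied in \cite{HS}, and our DLR equations follow \cite{DHLM}.

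\subsubsection*{Plan of the paper}
\begin{itemize}
\item Section \ref{sec:def} defines the free energy and the Gibbs states.
\item Section \ref{sec:fluct} bounds the fluctuations of smooth linear statistics.
\item Section \ref{sec:per} shows that limits of the periodic gas are minimisers and Gibbs states.
\item Section \ref{sec:exchange} constructs the exchange and estimates its cost.
\item Section \ref{sec:conclusion} proves Theorem \ref{main}.
\item Appendix \ref{sec:app} contains two postponed proofs.
\end{itemize}

\subsection{Preliminary definitions and notation}
\begin{itemize}
\item A configuration $\C$ is a locally finite sum of Dirac masses on $\R$, and $\C-z$ is its translate by $-z$. We write $\nu:=\C-dx$, $\nu(\varphi):=\int\varphi\,d\nu$ and $n_z:=\C([z-2r_0,z+2r_0])$.
\item Point processes converge weakly, for the vague topology. We let $\Pi$ be the Poisson process of intensity one, and $\|\cdot\|_q$ the $L^q$ norm of a random variable.
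\item The symbols $\preceq$ and $O(\cdot)$ hide constants depending on $s,\beta,r_0,A$ and on an upper bound for the energy of the processes at hand.
\item A \emph{bump at scale $r$} is a function $\varphi((\cdot-z)/r)$, where the support and each derivative of $\varphi$ are $O(1)$. Bumps in two variables at scales $(r,t)$ are defined likewise. A number is \emph{dyadic} if it belongs to $\{1,2,4,\dots\}$.
\item For $r\ge1$ we measure fluctuations by
\[
a(z,r):=r^{-s/2}\sup\Big\{\big|\nu\big(\varphi(\tfrac{\cdot-z}{r})\big)\big|:\ \varphi\in C_c^\infty((-1,1)),\ \|\varphi\|_{C^p}\le1\Big\}.
\]
The integer $p\ge4$ is arbitrary until Proposition \ref{prop:fluct}, which fixes it.
\end{itemize}

\section{Definition of the free energy}\label{sec:def}
\subsection{The energy}
Fix an even function $0\le\theta\in C_c^\infty((-\frac12,\frac12))$ with $\theta(0)>0$. Let $\gamma:=\theta*\theta$, normalised by $-\int_0^\infty u^s\gamma'(u)\,du=1$. Put $\theta_t:=\theta(\cdot/t)$ and
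\[
g_R(x):=\int_0^R\gamma(x/t)\,t^{-s-1}\,dt.
\]
The kernel $g_R$ is non-negative, has range $R$, and satisfies $|g_R^{(j)}(x)|\preceq|x|^{-s-j}$ for $j\ge1$, uniformly in $R$. Differentiating in $x$ shows that, for some constant $c_1$,
\begin{equation}\label{decomp}
g(x)=g_1(x)+\int_1^\infty\big(\gamma(x/t)-\gamma(0)\big)t^{-s-1}\,dt-c_1.
\end{equation}
Hence, if $\nu$ consists of $n$ distinct points and a compactly supported background of mass $-n$,
\begin{equation}\label{finite}
\iint_{x\ne y}g(x-y)\,d\nu d\nu=\iint_{x\ne y}g_1(x-y)\,d\nu d\nu+\int_1^\infty\!\!\int_\R\nu(\theta_t(\cdot-z))^2\,dz\,\frac{dt}{t^{s+2}}+c_1n.
\end{equation}
We define the energy as the right-hand side per unit length.

\begin{definition}
For a stationary point process $\P$, with $c_0:=c_1-\int g_1$,
\begin{equation}\label{W}
\W(\P):=\E_\P\sum_{x_i\in[0,1)}\sum_{j\ne i}g_1(x_i-x_j)+\int_1^\infty\E_\P\big[\nu(\theta_t)^2\big]\frac{dt}{t^{s+2}}+c_0.
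\end{equation}
\end{definition}

Both variable terms are non-negative and lower semi-continuous. If $\W(\P)<\infty$, then $\P$ has intensity one and a spectral measure $S$, defined by $\E|\nu(\varphi)|^2=\int|\hat\varphi|^2dS$. For $s<0$ one has simply $\W(\P)=\int\hat g\,dS$. Periodising \eqref{decomp} shows that the bracket in \eqref{HN} equals $N$ times the energy of a uniform random translate of $\C$.

\begin{lemma}[Consequences of finite energy]\label{lem:energy}
Let $\W(\P)<\infty$.
\begin{enumerate}
\item $\E[n_0^2\one_{n_0>M}]\le\eps_M(\W(\P)-c_0)$, where $\eps_M\to0$ as $M\to\infty$ and $\eps_M$ does not depend on $\P$.
\item $\int\omega\,dS\preceq1$, where $\omega(k):=|k|^{s-1}$ for $|k|\le1$ and $\omega(k):=k^{-2}$ otherwise.
\item With $V(r):=r^2\int(1+r|k|)^{-4}dS$, we have for $r\ge1$
\begin{equation}\label{L2}
\E[a(z,r)^2]\preceq r^{-s}V(r),\qquad V(r)\preceq r^{1+s},\qquad\int_1^\infty V(t)\frac{dt}{t^{s+2}}\preceq1.
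\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $T$ be large and $t\in[T,T^2]$. The function $\theta_t$ is bounded below on $\succeq t$ disjoint translates of $[-2r_0,2r_0]$. If $M/T^2$ is large enough, the background is negligible as soon as one of them holds more than $M$ points. So $\nu(\theta_t)^2\succeq\sum_z n_z^2\one_{n_z>M}$, the sum running over these translates. Take expectations in \eqref{W} and use $\int_T^{T^2}t^{-s-1}dt\ge\log T$.

(2) For $|k|\le1$ we have $\int_1^\infty t^{-s}|\hat\theta(tk)|^2dt\succeq|k|^{s-1}$. For $|k|\ge1$, average the bound $\E[\nu([0,u])^2]\preceq1$ over $u\in[0,1]$.

(3) Write a test function as $\sum_m c_m\chi(x)e^{imx}$, with a fixed cutoff $\chi$ and $|c_m|\preceq(1+|m|)^{-p}$. The $m$-th rescaled function gives a linear statistic of $L^2$ norm $\preceq(1+|m|)^2V(r)^{1/2}$. This proves the first bound. The others hold because $r^{1-s}(1+r|k|)^{-4}$ and $\int_1^\infty t^{-s}(1+t|k|)^{-4}dt$ are both $\preceq\omega(k)$.
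\end{proof}

Applying the definition of $a$ in each variable, we get for a bump $\varphi$ at scales $(r,t)$, with $r,t\ge1$,
\begin{equation}\label{tensor}
\Big\|\iint\varphi\,d\nu d\nu\Big\|_1\preceq\sqrt{V(r)V(t)}.
\end{equation}

\subsection{The entropy and the free energy}
The specific relative entropy is
\[
\SRE(\P):=\lim_{\ell\to\infty}\tfrac1\ell\,\Ent\big(\P_{[0,\ell)}\,|\,\Pi_{[0,\ell)}\big),
\]
and the limit is also a supremum. We set $\F^f=+\infty$ when $\W=+\infty$. By Lemma \ref{lem:energy}(1), $\P\mapsto\E_\P[f]$ is continuous on the sub-level sets of $\W$, and
\begin{equation}\label{coercive}
\tfrac\beta2\W(\P)+\E_\P[f]\ge\tfrac\beta4\W(\P)-C(s,\beta,r_0,A).
\end{equation}
The free energy is finite for the process obtained by placing one uniform point in each cell of a uniformly shifted lattice $\Z$.

\begin{lemma}\label{lem:elec}
If $s=0$ and $\SRE(\P)<\infty$, then $\W(\P)$ equals the electric energy $\W^{\mathrm{el}}(\P)$ used in \cite{LS,EHL}.
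\end{lemma}
The proof is given in Section \ref{app:elec}. The lemma only serves to identify $\F^0$ with the functional of these papers.

\subsection{Gibbs states}
Suppose that $\C'$ and $\C$ agree outside a bounded interval $\La$, and that both have $n$ points in $\La$. Let $\Delta H_R(\C,\C')$ be the change, from $\C$ to $\C'$, of the finite-range Hamiltonian
\[
\frac\beta2\sum_{i\ne j}g_R(x_i-x_j)+\int f(\C-z)\,dz.
\]
The background exerts no force and can be omitted here. Let $\Delta H:=\lim_{R\to\infty}\Delta H_R$, when the limit exists.

\begin{definition}\label{def:Gibbs}
A \emph{Gibbs state} is a stationary process $\P$ with $\W(\P)<\infty$ such that, for every bounded interval $\La$, the following holds. For $\P$-a.e.\ $\C$, the limit $\Delta H(\C,\C')$ exists for all $\C'$ as above. Given the configuration outside $\La$ and the number of points in $\La$, these points have a density proportional to $\exp(-\Delta H(\C,\cdot))$.
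\end{definition}

For large $t$, the function $\gamma(\cdot/t)*(\C'-\C)$ is $O_\La(n/t)$ times a bump at scale $t$. Hence, for $R'\ge R$ large in terms of $\La$,
\begin{equation}\label{tail}
|\Delta H_{R'}-\Delta H_R|\preceq_\La n\int_R^{\infty}a(0,2t)\,t^{-2-s/2}\,dt+n^2R^{-2-s}.
\end{equation}

\section{The fluctuation estimate}\label{sec:fluct}
Finite energy only gives $a(0,r)\preceq r^{1/2}$. The Gibbs property removes this factor.

\begin{prop}\label{prop:fluct}
Let $p$ be large enough. If $\P$ is a Gibbs state or a periodic gas, then $\E[a(0,r)]\preceq1$ for all $r\ge1$.
\end{prop}
\begin{proof}
We use Lemma \ref{lem:energy} with $p=4$. Let $\xi\in C_c^\infty((-1,1))$ satisfy $|\xi'|\le1$, and put $\psi:=\xi'(\cdot/r)$. Let $\chi$ be a bump at scale $r$ with $\one_{[-r,r]}\le\chi\le\one_{[-2r,2r]}$. We move the points along the vector field
\[
v:=\lambda\psi-\mu\chi,\qquad\lambda:=\frac{\C(\chi)}{r+\C(\chi)},\qquad\mu:=\frac{\C(\psi)}{r+\C(\chi)},
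\]
periodised in the case of $\P_N$. We write $D_v$ for the derivative along this motion. Note that $|\lambda|,|\mu|\le1$ and $\C(v)=0$, so that a constant force does no work. Let $\lambda_0:=\int\chi/(r+\int\chi)\ge\frac23$. Since $\int\psi=0$, \eqref{L2} gives
\begin{equation}\label{lm}
\|\lambda-\lambda_0\|_2+\|\mu\|_2\preceq r^{(s-1)/2}.
\end{equation}

\emph{Step 1: the derivative of the energy.} Consider the force due to scale $t$, with its value at the origin removed when $t>r$:
\[
Y_t(x):=t^{-s-2}\int\Big[\gamma'\Big(\frac{x-y}t\Big)-\one_{t>r}\,\gamma'\Big(\frac{-y}t\Big)\Big]d\nu(y).
\]
For a bump $\varphi$ at scale $r$ supported in $[-2r,2r]$, set
\[
X(\varphi):=\int_0^\infty\!\!\int\varphi Y_t\,dx\,dt,\qquad B(\varphi):=\int_0^\infty\!\!\int\varphi Y_t\,d\nu\,dt.
\]
The Riesz part of the energy has derivative $\beta(X(v)+B(v))$. For $\P_N$ this follows by unfolding the periodic sums. For a Gibbs state, condition outside $(-3r,3r)$. By \eqref{L2}, the second derivative of the potential due to the scales $r<t<R$ converges locally uniformly as $R\to\infty$, almost surely. The remaining linear part is not seen by $v$.

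We claim that
\begin{equation}\label{XB}
\|X(\varphi)\|_2\preceq r^{(1-s)/2},\qquad\|B(\varphi)\|_1\preceq1.
\end{equation}
The scales $t\le r$ contribute $-\nu(g_r*\varphi')$ to $X(\varphi)$, and $g_r*\varphi'$ is $r^{-s}$ times a bump at scale $r$. A scale $t>r$ contributes $r^2t^{-s-3}$ times $\nu$ of a bump at scale $t$. The first bound follows from \eqref{L2}.

For $B(\varphi)$ and $t\le r$, symmetrising gives the kernel $\frac12t^{-s-2}\gamma'(\frac{x-y}t)(\varphi(x)-\varphi(y))$. Its integral over $t\le1$ is $O(1/r)$ and is supported in $O(r)$ unit squares, so it contributes $O(1)$. For $1\le t\le r$, the kernel is $t^{-s-2}\,t/r$ times a sum of $O(r/t)$ bumps at scales $(t,t)$. By \eqref{tensor} it contributes $O(t^{-s-2}V(t))$, which is integrable. For $t>r$, the kernel is $t^{-s-2}\,r/t$ times a bump at scales $(r,t)$. Since $\int_r^\infty rt^{-s-3}(rt)^{(1+s)/2}dt\preceq1$, we obtain \eqref{XB}.

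Using $\sum_i\partial_if(\C-z)=-\partial_z[f(\C-z)]$, the derivative of the short-range energy is
\[
\int\Big[v'(z)f(\C-z)+\sum_i\big(v(x_i)-v(z)\big)\partial_if(\C-z)\Big]dz,
\]
which is $O(1)$ in $L^1$. Write $X:=X(\psi)$. Combining \eqref{lm}, \eqref{XB} and the Cauchy--Schwarz inequality, the total energy $H$ satisfies
\begin{equation}\label{DvH}
\|D_vH-\beta\lambda_0X\|_1\preceq1.
\end{equation}

\emph{Step 2: integration by parts.} Let $F(x):=x/\sqrt{x^2+r^{-s}}$. Integrating by parts in the positions gives
\[
\E[F(X)\,D_vH]=\E[F(X)\operatorname{div}v]+\E[F'(X)\,D_vX],
\]
where $\operatorname{div}v$ is the divergence of the field $(v(x_i))_i$. The derivatives of $\lambda$ and $\mu$ with respect to one point are $O(r^{-2})$, so $\|\operatorname{div}v\|_1\preceq1$. Since $\int\psi=0$, we have $X=-\nu(g*\psi')$, in the sense of $L^2(S)$. Moreover $|g*\psi''|\preceq r^{-1-s}$, so $\|D_vX\|_1\preceq r^{-s}$. In the periodic case these bounds involve the periodisations of $\chi'$, $\psi'$ and $g*\psi''$. These functions have mean zero, so by Poisson summation their periodisations obey the same sup-norm bounds for all $r$ and $N$.

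Now $|F|\le1$, $|F'|\le r^{s/2}$ and $xF(x)\ge|x|-r^{-s/2}$. With \eqref{DvH} we get $\|X\|_1\preceq r^{-s/2}$.

\emph{Step 3: inversion.} The function $g*\psi'$ is a fixed non-zero multiple of $r^{-s}(|\partial|^{1+s}\xi)(\cdot/r)$. Thus
\[
\big\|\nu\big((|\partial|^{1+s}\xi)(\cdot/r)\big)\big\|_1\preceq r^{s/2},
\]
with a constant depending on finitely many derivatives of $\xi$. By stationarity and a partition of unity, this extends to Schwartz functions $\xi$. Hence $\|\nu(\varphi(\cdot/r))\|_1\preceq r^{s/2}$ whenever $\varphi$ is a Schwartz function and $\hat\varphi$ vanishes on $[-\frac12,\frac12]$.

Any $\varphi\in C_c^\infty$ can be written $\sum_{j\ge0}2^{-j}\varphi_j(\cdot/2^j)$, where the $\varphi_j$ are of this type and bounded in the Schwartz space. The series converges in $L^2(S)$ because $S(\{0\})=0$. Summing gives $\|\nu(\varphi(\cdot/r))\|_1\preceq r^{s/2}\|\varphi\|_{C^{p'}}$ for some $p'$, if $\varphi$ is supported in $[-2,2]$. The Fourier expansion used for \eqref{L2} then gives the proposition with $p=p'+4$.
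\end{proof}

\section{Periodic approximation}\label{sec:per}
\begin{lemma}[Recovery sequence]\label{lem:recovery}
Assume that $\W(\P)$ and $\SRE(\P)$ are finite. There are laws $\mu_N$ on configurations of $N$ points in $[0,N)$ with the following property. If $\bar\mu_N$ is the law of the periodic extension, translated uniformly at random, then
\[
\bar\mu_N\to\P,\qquad\limsup\W(\bar\mu_N)\le\W(\P),\qquad\limsup\tfrac1N\Ent(\mu_N|\Pi_{[0,N)})\le\SRE(\P).
\]
\end{lemma}
The proof is given in Section \ref{app:recovery}.

\begin{lemma}[Limits of Gibbs states]\label{lem:closed}
Let $u$ be admissible and $\tau_j\to0$. For the interaction $f+\tau_ju$, let $\P_{(j)}$ be either a Gibbs state or the periodic gas of period $N_j$, where $N_j\to\infty$. If $\sup_j\W(\P_{(j)})<\infty$ and $\P_{(j)}\to\P$, then $\P$ is a Gibbs state for $f$.
\end{lemma}
\begin{proof}
By lower semi-continuity, $\W(\P)<\infty$ and $\P$ inherits the bound of Proposition \ref{prop:fluct}. By \eqref{tail}, $\Delta H$ exists $\P$-a.s., and $\Delta H_R-\Delta H\to0$ in probability, uniformly in $j$.

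Let $\C'$ be obtained from $\C$ by resampling the $n$ points of $\La$ independently and uniformly. The Gibbs property in $\La$ is equivalent to detailed balance: the law of $(\C,\C')$, weighted by $\min(1,e^{-\Delta H(\C,\C')})$, is symmetric.

The periodic gas satisfies this identity, for local test functions and $N$ large, with $\Delta H$ replaced by the change of $H_N$. The two differ by the interaction of $\C'-\C$ with its periodic images. This vanishes at scales $t\le N/2$. At larger scales it is $O_\La(n^2t^{-s-3})$, because $\C'-\C$ has mass zero and $\sum_{m\ne0}\gamma''(\frac{x+mN}t)=O(1)$ by Poisson summation. The difference is therefore $O_\La(n^2N^{-2-s})$.

Test the identity against a bounded continuous local function of $(\C,\C')$, and replace $\Delta H$ by $\Delta H_R$. The weight is a bounded Lipschitz function of $\Delta H$, and $\Delta H_R$ is almost surely continuous. We may thus let $j\to\infty$, and then $R\to\infty$.
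\end{proof}

\begin{prop}\label{prop:per}
The sequence $(\P_N)$ is tight, and each of its limit points is a Gibbs state and a minimiser of $\F^f$. Moreover $-\frac1N\log Z_N\to\min\F^f$.
\end{prop}
\begin{proof}
For every law $\mu_N$ on configurations of $N$ points in $[0,N)$,
\[
-\tfrac1N\log Z_N\le\tfrac\beta2\W(\bar\mu_N)+\E_{\bar\mu_N}[f]+\tfrac1N\Ent(\mu_N|\Pi_{[0,N)}),
\]
with equality for the periodic gas. Lemma \ref{lem:recovery} gives $\limsup(-\frac1N\log Z_N)\le\inf\F^f<\infty$. By \eqref{coercive}, $\W(\P_N)$ is bounded. The processes $\P_N$ are stationary with intensity one, hence tight.

By super-additivity, the entropy of $\P_N$ in $[0,\ell)$ is at most $\lfloor N/\ell\rfloor^{-1}$ times its entropy in $[0,N)$. So if $\P_N\to\P$ along a subsequence, lower semi-continuity gives $\F^f(\P)\le\liminf(-\frac1N\log Z_N)$ along that subsequence. Finally, $\P$ is a Gibbs state by Lemma \ref{lem:closed}.
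\end{proof}

\section{The exchange map}\label{sec:exchange}
Let $\P_0,\P_1$ be Gibbs states, and let $u$ be admissible with $0\le u\le1$. Enlarging $r_0$ and $A$, we may use the same constants for $f$ and $u$. Fix $0<\eps<\min(\frac1{10},\frac{2+s}8)$, with $\eps<-\frac s4$ if $s<0$, and put
\[
\kappa:=\tfrac s2+\eps,\qquad T(\C):=f(\C)+\sum_ix_i\,\partial_if(\C).
\]
The function $T$ is the local stress, and $|T|\preceq1+n_0^2$. For $w\in\{u,T\}$, let $\bar w(\C)$ be the translation-invariant ergodic average of $w$.

\subsection{Good configurations}
\begin{definition}
Let $K\ge1$ and $L_*\ge2$, and let $\mathfrak e$ be a bounded non-increasing function tending to $0$ at infinity. A configuration without multiple points is \emph{good} if:
\begin{itemize}
\item[(G1)] It has no point in $[-1/K,1/K]$.
\item[(G2)] $a(0,r)\le Kr^\eps$ for all dyadic $r$, and $\sum_{r\le L_*^3\text{ dyadic}}a(0,r)\le K\log L_*$.
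\item[(G3)] For all dyadic $r$,
\[
\sum_{z\in\Z,\,|z|\le r}n_z^2+\sum_{t\le r\text{ dyadic}}\ \sum_{z\in t\Z,\,|z|\le r}a(z,t)^2\le Kr^{1+\eps}.
\]
\item[(G4)] $\big|\frac1t\int_0^tw(\C-x)\,dx-\bar w(\C)\big|\le\mathfrak e(|t|)$ for $w\in\{u,T\}$ and $|t|\ge1$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:good}
One can choose $K$ and $\mathfrak e$, independently of $L_*$, so that good configurations have probability as close to $1$ as we wish under $\P_0$ and $\P_1$.
\end{lemma}
\begin{proof}
By Markov's inequality, each of (G1)--(G3) fails with probability $O(1/K)$. For (G2) we use Proposition \ref{prop:fluct}. For (G3), the left-hand side has expectation $O(r\log 2r)$ by \eqref{L2}. Condition (G4) follows from the ergodic theorem and Egorov's theorem.
\end{proof}

From now on, constants may also depend on $K$ and $\mathfrak e$, but never on $L$ or $L_*$. Let $L\le L_*$ be a large integer and $\La:=(0,L)$. We call $0$ and $L$ the \emph{walls}. A pair $(\C_0,\C_1)$ is \emph{matched} if, for $i=0,1$, both $\C_i$ and $\C_i-L$ are good and $\C_i(\La)=L$.

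\begin{prop}[Exchange]\label{prop:exchange}
To each matched pair one can associate a diffeomorphism $\Phi$ of $\R$, equal to the identity outside $\La$ and depending only on the restrictions of $\C_0,\C_1$ to $\La^c$, with the following properties. Let
\[
\C_0':=\C_0|_{\La^c}+(\Phi^{-1})_*(\C_1|_\La),\qquad\C_1':=\C_1|_{\La^c}+\Phi_*(\C_0|_\La),
\]
and let $\mathrm{Jac}:=\prod_{x\in\C_0}\Phi'(x)\prod_{x\in\C_1}(\Phi^{-1})'(x)$. Then, uniformly over $L$ and over matched pairs,
\begin{gather}
\big|\Delta H(\C_0,\C_0')+\Delta H(\C_1,\C_1')\big|+|\log\mathrm{Jac}|=o(\log L_*)\quad\text{as }L_*\to\infty,\label{cost}\\
\int_0^tu(\C_0'-x)\,dx=\int_0^tu(\C_1-x)\,dx+O(t^{2\eps})\quad\text{for }1\le t\le L/2.\label{looks}
\end{gather}
\end{prop}
The rest of the section proves this proposition.

\subsection{Heights}
Let $\rho(x):=1+\operatorname{dist}(x,\{0,L\})$. Fix a partition of unity $(\chi_I)$ on $\R$ such that $\chi_I$ is a bump at scale $\rho_I\ge1$, with $\rho\asymp\rho_I$ on its support, and with $O(1)$ indices for each dyadic size of $\rho_I$. We write $\varphi=\Os(w)$ if $|\varphi^{(m)}|\preceq w\rho^{-m}$ for all $m\ge0$, and similarly for functions of two variables. A function $h$ is \emph{tame} if it is $O(1)$ on fixed neighbourhoods of the walls and
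\[
\Big|\int\varphi\chi_Ih\Big|\preceq\rho_I^{1+\kappa}\qquad\text{for all $I$ and all }\varphi=\Os(1).
\]

Let $h_i$ be a primitive of $\nu_i:=\C_i-dx$. Let $m_r$ be its average against a fixed smooth weight at scale $r$ centred at a wall. A bump of mean zero at scale $r$ is $r$ times the derivative of a bump. So (G2) gives $|m_{2r}-m_r|\preceq r^\kappa$, and $|\int\varphi(h_i-m_r)|\preceq r^{1+\kappa}$ for every bump $\varphi$ at scale $r$ within distance $O(r)$ of that wall. We fix the additive constant in $h_i$ as follows.
\begin{itemize}
\item If $s<0$, then $\kappa<0$ and $m_r$ converges, to the same limit for both walls. We take this limit to be $0$.
\item If $s=0$, we take $h_i(0)=0$. Then $h_i(L)=0$ as well.
\end{itemize}
In both cases $|m_r|\preceq r^\kappa$. Hence $h_i$ is tame, and by (G3) its total variation is $O(1)$ on fixed neighbourhoods of the walls. Moreover, $h_i|_{\La^c}$ is determined by $\C_i|_{\La^c}$: when $s<0$, it is the primitive whose smooth averages vanish at both infinities. We set
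\[
d:=h_0-h_1,\qquad c:=d(0)=d(L)=O(1).
\]

Consider compactly supported functions whose derivative is the sum of finitely many atoms and a bounded density. For such functions let
\[
Q(h,k):=\iint_{x\ne y}g(x-y)\,dh(x)\,dk(y).
\]
If the supports are disjoint, this equals $-\iint g''(x-y)h(x)k(y)\,dx\,dy$, a formula that we also use for integrable functions. If $k$ has compact support and $h$ is tame, set $Q(k,h):=\sum_IQ(k,\chi_Ih)$. The distant terms are $O_k(\rho_I^{\kappa-1-s})$, which is summable because $\eps<1+\frac s2$. The same bound holds with $g_R$ in place of $g$, uniformly in $R$.

Now let $h_i'$ denote the height of $\C_i'$ that agrees with $h_i$ outside $\La$. By dominated convergence, the Riesz part of $\Delta H(\C_i,\C_i')$ is
\begin{equation}\label{RieszQ}
\tfrac\beta2\,Q(h_i'-h_i,\,h_i'+h_i).
\end{equation}
The additive constant in \eqref{decomp} drops out because the number of points is unchanged.

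\subsection{The transport}
Let $\alpha:=\frac{1+s}2\in(-\frac12,\frac12]$, so that convolution with $-g''$ is a positive multiple of $(-\Delta)^\alpha$. Let $\La^+=(y_-,y_+):=(-1,L+1)$, and let $\delta$ be the distance to $\{y_-,y_+\}$. For $x\in\La^+$ and $y\notin[y_-,y_+]$, consider M.~Riesz's Poisson kernel
\[
\mathcal P(x,y):=\frac{\sin\pi\alpha}\pi\left(\frac{(x-y_-)(y_+-x)}{(y-y_-)(y-y_+)}\right)^{\alpha}\frac1{|x-y|}.
\]
For $0<\alpha<1$, it extends exterior data to functions that are annihilated by $(-\Delta)^\alpha$ in $\La^+$ \cite{Rie,Buc}. In weak form, for $k\in C_c^\infty(\La^+)$,
\begin{equation}\label{Poisson}
\int_{\La^+}\mathcal P(x,y)\,(-\Delta)^\alpha k(x)\,dx+(-\Delta)^\alpha k(y)=0.
\end{equation}
Both terms are analytic in $\alpha$ for $-\frac12<\operatorname{Re}\alpha<1$, so \eqref{Poisson} holds in our whole range. Define $D^*:=d$ outside $\La^+$, and
\[
D^*(x):=\sum_I\int_{\R\setminus\La^+}\mathcal P(x,y)\chi_I(y)d(y)\,dy\qquad(x\in\La^+).
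\]

\begin{claim}\label{cl:D}
We have $D^*=\Os(\rho^\kappa)$ on $[-\frac12,L+\frac12]$, and $|D^*|\preceq1+\delta^{\alpha}$ where $\delta\le1$.
\end{claim}
\begin{proof}
Write $\delta=\delta(x)$ and $t=\delta(y)$. Since $|x-y|\ge\delta+t$,
\[
|\mathcal P(x,y)|\preceq|\sin\pi\alpha|\,\frac{(\delta/t)^\alpha(1+t/L)^{-\alpha}}{\delta+t},
\]
and each derivative in $x$ or $y$ costs a factor $1/\delta$ or $1/t$. As $d$ is tame, a dyadic scale $t\ge1$ contributes at most $t^{1+\kappa}$ times this bound.

Let $\delta\ge\frac12$. The scales $t\le\delta$ contribute $\delta^\kappa(t/\delta)^{1/2+\eps}$ each. The scales $t>\delta$ contribute $\delta^\kappa(t/\delta)^{\eps-1/2+\max(0,-\alpha)}$ each, and this exponent is negative. Both sums are $O(\delta^\kappa)$. If $\delta\le1$, the same computation bounds the sum over $t\ge1$ by $O(\delta^\alpha)$. On the region $t\preceq1$ we use $|d|\preceq1$ and integrate the kernel. This gives $O(\delta^{\alpha-1})$ for $\delta\ge\frac12$, and $O(1+\delta^\alpha)$ for $\delta\le1$.
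\end{proof}

Integrate \eqref{Poisson} against $d$. Since $D^*$ is smooth in $\La^+$, we may then mollify $k$, and we obtain
\begin{equation}\label{harm}
Q(k,D^*)=0\qquad\text{for every $k$ as above with support in $\La$.}
\end{equation}

Let $\zeta$ be a cutoff at scale $\ell$ that vanishes outside $\La$ and within distance $\ell$ of the walls, and equals $1$ on $[2\ell,L-2\ell]$. Set
\[
\psi:=\zeta\,(D^*-c),\qquad\Phi:=\mathrm{id}+\psi,\qquad D:=d\,\one_{\La^c}+(c+\psi)\one_\La.
\]
By Claim \ref{cl:D}, $|\psi'|\preceq\ell^{\eps-1}$. We fix $\ell\ge10r_0$, depending on $K$, so that $|\psi'|\le\frac12$. Then $\Phi$ is a diffeomorphism that depends only on the exteriors, and $D$ is tame. For $\Psi\in\{\Phi,\Phi^{-1}\}$,
\begin{equation}\label{Psi}
\Psi-\mathrm{id}=\Os(\rho^\eps),\qquad\Psi'-1=\Os(\rho^{\kappa-1}),\qquad\tfrac12\le\Psi'\le2.
\end{equation}
In particular $h_1\circ\Phi$ is tame, by a change of variables.

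Comparing counting functions, we find that on all of $\R$
\[
h_0'=h_1\circ\Phi+D,\qquad h_1'=(h_0-D)\circ\Phi^{-1}.
\]
The function $k:=h_1\circ\Phi-(h_0-D)$ is tame. It has compact support in $\La$, because $d=c$ near the walls by (G1). Let
\[
G_\Psi(x,y):=g(\Psi(x)-\Psi(y))-g(x-y),\qquad\Delta_\Psi(h):=\iint_{x\ne y}G_\Psi\,dh\,dh.
\]
Multiply all heights by $\sum_{\rho_I\le M}\chi_I$, expand the quadratic form, and let $M\to\infty$. This gives
\begin{equation}\label{identity}
\sum_{i=0,1}Q(h_i'-h_i,h_i'+h_i)=2Q(k,D)+\Delta_{\Phi^{-1}}(h_1)+\Delta_\Phi(h_0-D).
\end{equation}
The terms $\Delta_\Psi$ are understood through the same truncation, and the bounds below are uniform in $M$.

\subsection{The Riesz energy and the Jacobian}
\begin{claim}\label{cl:bdry}
$|Q(k,D)|\preceq1$.
\end{claim}
\begin{proof}
By \eqref{harm}, we may replace $D$ by $D-D^*$. This function is supported within distance $2\ell$ of the walls, and we treat the wall $0$. Split it smoothly as $e_1+e_2$, with $e_1$ supported in $[-1,-\frac14]$ and $e_2$ in $[-\frac12,2\ell]$. By Claim \ref{cl:D}, $\int|e_1|\preceq1$. The measure $de_2$ consists of a density of size $O(1)$ and of $O(1)$ unit atoms, at distance at least $1/K$ from $\La$.

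If the supports of $\chi_Ik$ and $e_j$ are at distance at least $\frac14$, the formula with $g''$ and the tameness of $k$ give $|Q(\chi_Ik,e_j)|\preceq\rho_I^{\kappa-1-s}$. This is summable. There remain $O(1)$ terms, all involving $e_2$. Each is $O(1)$, since the masses and densities are bounded and the atoms are separated.
\end{proof}

\begin{claim}\label{cl:Jac}
For $\C\in\{\C_0,\C_1\}$ and $\Psi\in\{\Phi,\Phi^{-1}\}$, we have $|\C(\log\Psi')|\preceq1$. In particular $|\log\mathrm{Jac}|\preceq1$.
\end{claim}
\begin{proof}
Since $\int(\Psi'-1)=0$, we have $|\int\log\Psi'|\preceq\int_\La\rho^{2\kappa-2}\preceq1$. By (G2) and \eqref{Psi}, $|\nu(\log\Psi')|\preceq\sum_I\rho_I^{2\kappa-1}\preceq1$.
\end{proof}

\begin{claim}\label{cl:comm}
The last two terms of \eqref{identity} are $O(1)$.
\end{claim}
\begin{proof}
Let $(\Psi,h)$ be one of the two pairs, so that $h$ is tame. The function $m(x,y):=\frac{\Psi(x)-\Psi(y)}{x-y}$ is smooth, with values in $[\frac12,2]$. We split $G_\Psi=G_0+G_1$ as follows. If $s=0$, then $G_\Psi=-\log m$ is smooth and we take $G_0:=0$. If $s<0$, then $G_\Psi=(m^{-s}-1)\,g(x-y)$, and we take
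\[
G_0(x,y):=\sum_I\chi_I(x)\,(m^{-s}-1)\,g_{b\rho_I}(x-y),
\]
where the constant $b>0$ is so small that $G_0$ is supported in $\{|x-y|\le\rho(x)/4\}$. In both cases $G_1$ is smooth.

\emph{The smooth part.} Let $\rho_+$ and $\rho_-$ be the larger and the smaller of $\rho(x),\rho(y)$. We claim that
\begin{equation}\label{G1}
\partial_x\partial_yG_1=\Os\big(\rho_+^{-2-s}\rho_-^{\eps-1}\big).
\end{equation}
If $|x-y|\le\rho(x)/2$, then $m-1=\Os(\rho^{\kappa-1})$. This gives \eqref{G1} for $s=0$. For $s<0$ we also use that $g-g_r=r^{-s}(g-g_1)(\cdot/r)$, where $g-g_1$ is smooth. If $|x-y|\ge\rho(x)/2$, then $|x-y|\ge\rho_+/3$ and
\[
\partial_x\partial_yG_1=g''(x-y)\big(1-m^{-2-s}\,\Psi'(x)\Psi'(y)\big).
\]
By \eqref{Psi} we have $m-1=\Os(\rho_+^{\eps-1})$ in this region, and \eqref{G1} follows.

Integrate by parts, insert the partition of unity, and use tameness in each variable:
\[
\Big|\iint G_1\,dh\,dh\Big|\preceq\sum_{\rho_-\le\rho_+\text{ dyadic}}\rho_+^{-2-s}\rho_-^{\eps-1}(\rho_+\rho_-)^{1+\kappa}\preceq\sum_{\rho_+\text{ dyadic}}\rho_+^{-1-s/2+3\eps}\preceq1.
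\]
The diagonal must be removed from this integral. If $s<0$, then $G_\Psi$ vanishes there and we include the diagonal for both $G_0$ and $G_1$. If $s=0$, then $G_\Psi(x,x)=-\log\Psi'(x)$, and the correction is bounded by Claim \ref{cl:Jac}.

\emph{The singular part, for $s<0$.} The kernel $G_0$ is supported in $\La^2$, where $dh$ is $\nu_1$ or $\nu_0-\psi'dx$. The latter measure also satisfies the bound (G3) on the relevant scales. Indeed, where $\rho\asymp\rho_I$, the term $\psi'dx$ adds $O(t^{1-s/2}\rho_I^{\kappa-1})$ to $a(z,t)$ for $t\preceq\rho_I$, hence $O(\rho_I^{2\eps})$ to the sum of squares.

Decompose $g_{b\rho_I}$ into scales. The scales $t\le1$ give a kernel of size $O(\rho_I^{\kappa-1})$ and of range one. A scale $t\ge1$ gives $t^{-s-1}\rho_I^{\kappa-1}$ times a sum of bumps at scales $(t,t)$, placed along the diagonal. Each of them integrates to at most $O(t^s)$ times a sum of $O(1)$ neighbouring terms $a(z,t')^2$, with $t'\asymp t$ dyadic. By (G3) at the nearest wall, the index $I$ contributes $O(\rho_I^{\kappa-1}\rho_I^{1+\eps})=O(\rho_I^{s/2+2\eps})$. This is summable.
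\end{proof}

By \eqref{RieszQ}, \eqref{identity} and these three claims, the Riesz energy and the Jacobian contribute $O(1)$ to \eqref{cost}.

\subsection{The short-range energy}
The positions $z$ within distance $r_0$ of the walls contribute $O(1)$ to the change of $\int f(\cdot-z)\,dz$. It remains to estimate
\[
\int_\La\big[f(\Psi_*\C-z)-f(\C-z)\big]dz\qquad\text{for }(\Psi,\C)=(\Phi,\C_0)\text{ and }(\Phi^{-1},\C_1).
\]
Substitute $z=\Psi(x)$ in the first term. For $|y-x|\le2r_0$ we have $\Psi(y)-\Psi(x)=\Psi'(x)(y-x)+O(\rho^{\eps-2})$, and the other points play no role. Taylor's formula gives
\begin{equation}\label{Taylor}
f(\Psi_*\C-\Psi(x))\,\Psi'(x)-f(\C-x)=(\Psi'(x)-1)\,T(\C-x)+O\big(\rho^{2\eps-2}(1+n_x^2)\big).
\end{equation}
By (G3), the error term has integral $O(\sum_I\rho_I^{3\eps-1})=O(1)$.

The same expansion holds for $u$, and its whole right-hand side is $O(\rho^{\eps-1}(1+n_x^2))$. Integrate it over $0\le x\le\Phi(t)$ and use $|\Phi(t)-t|\preceq t^\eps$. This proves \eqref{looks}.

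If $s<0$, the main term of \eqref{Taylor} has integral $O(\sum_I\rho_I^{\kappa+\eps})=O(1)$, and \eqref{cost} is proved. Assume now that $s=0$, and let $A_I$ be the supremum of $\rho|\psi'|+\rho^2|\psi''|$ over the support of $\chi_I$.

\begin{claim}\label{cl:AI}
$\sum_IA_I\preceq\log L_*$.
\end{claim}
\begin{proof}
Apart from $O(1)$ indices, we may replace $\psi$ by $D^*$. Here $\alpha=\frac12$. Set
\[
w(x):=\frac1{\pi\sqrt{(x-y_-)(y_+-x)}},\qquad\mathcal B(x,y):=w(x)\left(\frac{\sqrt{(y-y_-)(y-y_+)}}{|x-y|}-1\right).
\]
Direct differentiation gives $\partial_x\mathcal P=\partial_y\mathcal B$. Therefore
\[
(D^*)'(x)=w(x)\big(d(y_+)-d(y_-)\big)-\sum_I\int_{\R\setminus\La^+}\mathcal B(x,y)\chi_I(y)\,d(\nu_0-\nu_1)(y).
\]
For $\delta(x)\asymp2^j$ and $\delta(y)\asymp2^i$ we have
\[
\delta(x)\,|\mathcal B(x,y)|\preceq\sigma_{ij}:=2^{-|i-j|/2}+(2^j/L)^{1/2}\min(1,L2^{-i}),
\]
and each derivative costs a factor $1/\delta(x)$ or $1/\delta(y)$. Let $b_i$ be one plus the sum of $a(z,2^i)$ over the two walls $z$ and the two configurations. Then $A_I\preceq\sum_{i\ge0}\sigma_{ij}b_i$ for $\rho_I\asymp2^j$. The boundary terms and the region $\delta(y)\preceq1$ are absorbed in the term $i=0$. Summing over $2^j\preceq L$, we get
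\[
\sum_IA_I\preceq\sum_{i\ge0}b_i\min\big(1,(L2^{-i})^{1/2}\big).
\]
By (G2), the terms with $2^i\le L_*^3$ contribute $O(\log L_*)$, and the others contribute $O(1)$.
\end{proof}

We have $\Psi'-1=\pm\psi'+O(\rho^{2\eps-2})$ and $\int\psi'=0$. Up to $O(1)$ and a sign, the main term of \eqref{Taylor} thus has integral
\[
\sum_I\int\chi_I\psi'(x)\,\big(T(\C-x)-\bar T(\C)\big)\,dx.
\]
Integrate each term by parts, using (G4) at the nearest wall. For any fixed $r$, the terms supported at distance more than $r$ from the walls are $O(A_I\,\mathfrak e(r))$, and the others sum to $O_r(1)$. By Claim \ref{cl:AI}, the total is $O_r(1)+O(\mathfrak e(r)\log L_*)$. Since $r$ is arbitrary, this proves \eqref{cost} and completes the proof of Proposition \ref{prop:exchange}. \qed

\section{Conclusion: proof of Theorem \ref{main}}\label{sec:conclusion}
\subsection{Uniqueness of the Gibbs state}
Suppose that $\P_0\ne\P_1$ are Gibbs states, and let $\mathbb P:=\P_0\otimes\P_1$. Laplace functionals determine the law, so some $u=\exp(-\C(\varphi))$, with $0\le\varphi\in C_c^\infty$, has different expectations under $\P_0$ and $\P_1$. Exchanging the indices if needed, we find $m\in\R$ and $\eta>0$ such that the translation-invariant event
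\[
\mathsf I:=\{\bar u(\C_0)>m+\eta,\ \bar u(\C_1)<m-\eta\}
\]
has positive probability. Let $\mathsf G$ be the event that $\mathsf I$ holds and both configurations are good. By Lemma \ref{lem:good}, we can fix $K$ and $\mathfrak e$ so that $\mathbb P(\mathsf G)\ge p_0>0$ for all $L_*$.

\begin{claim}[Matched pairs are not rare]
For every large integer $L_*$, there is an integer $L\in[\sqrt{L_*},L_*]$ such that $\mathsf M:=\mathsf I\cap\{(\C_0,\C_1)\text{ is matched}\}$ satisfies $\mathbb P(\mathsf M)\succeq p_0^2(\log L_*)^{-4}$.
\end{claim}
\begin{proof}
For an integer $1\le z\le L_*$, let $\xi_z:=(\nu_0([0,z)),\nu_1([0,z)))\in\Z^2$. The indicator of $[0,z)$ is a sum of $O(\log L_*)$ bumps and of two bounded pieces of unit length. So Proposition \ref{prop:fluct} gives $\E|\xi_z|\preceq\log L_*$.

Call $z$ \emph{marked} if $(\C_0-z,\C_1-z)\in\mathsf G$ and $|\xi_z|\le(\log L_*)^2$. Each $z$ is marked with probability at least $p_0/2$, and $\xi_z$ takes $O((\log L_*)^4)$ values at marked sites. By the Cauchy--Schwarz inequality, the expected number of pairs of marked sites with the same value of $\xi$ is $\succeq p_0^2L_*^2(\log L_*)^{-4}$. At most $3L_*^{3/2}$ pairs are at distance less than $\sqrt{L_*}$. Hence some pair $z<z'$ at distance $L\ge\sqrt{L_*}$ has this property with probability $\succeq p_0^2(\log L_*)^{-4}$. Translate by $z$.
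\end{proof}

For $t_0\ge1$, define the event
\[
\mathsf{Wall}:=\Big\{\C:\ \int_{-t}^0u(\C-x)\,dx>mt>\int_0^tu(\C-x)\,dx\ \text{ for all }t\in[t_0,L/2]\Big\}.
\]
If $t_0\le z'-z\le L/2$, then $\C-z$ and $\C-z'$ cannot both belong to $\mathsf{Wall}$. Indeed, the average of $u$ over $[z,z']$ would be both smaller and larger than $m$. By stationarity,
\begin{equation}\label{upper}
\P_0(\mathsf{Wall})\le2t_0/L\le2t_0L_*^{-1/2}.
\end{equation}

On the other hand, (G4) and \eqref{looks} show that $\C_0'\in\mathsf{Wall}$ whenever $(\C_0,\C_1)\in\mathsf M$, provided that $t_0$ is large enough. The choice of $t_0$ does not depend on $L_*$.

Condition on both exteriors and on having $L$ points of each configuration in $\La$. Then $\Phi$ is fixed, and the exchange is the diffeomorphism $(x,y)\mapsto(\Phi^{-1}(y),\Phi(x))$ of $\La^L\times\La^L$, whose Jacobian has absolute value $\mathrm{Jac}$. The Gibbs property, a change of variables and \eqref{cost} give
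\[
\P_0(\mathsf{Wall})\ge\int_{\mathsf M}e^{-\Delta H(\C_0,\C_0')-\Delta H(\C_1,\C_1')}\,\mathrm{Jac}\ d\mathbb P\ge L_*^{-o(1)}\,\mathbb P(\mathsf M)\ge L_*^{-o(1)}.
\]
This contradicts \eqref{upper} for large $L_*$. So there is at most one Gibbs state. By Proposition \ref{prop:per} there is exactly one, which we call $\P^f$. It minimises $\F^f$, and items (1) and (2) of the theorem hold.

\subsection{Uniqueness of the minimiser}
Let $\P$ be any minimiser of $\F^f$, and let $u$ be admissible. The previous result applies to $f+\tau u$ for every $\tau$. Since $\P^{f+\tau u}$ minimises $\F^{f+\tau u}$ and $\P$ minimises $\F^f$,
\[
\tau\,\E_{\P^{f+\tau u}}[u]\le\tau\,\E_\P[u].
\]
By \eqref{coercive}, the energies of the processes $\P^{f+\tau u}$ are bounded for $|\tau|\le1$. Lemma \ref{lem:closed} and the uniqueness of the Gibbs state show that $\P^{f+\tau u}\to\P^f$ as $\tau\to0$. Letting $\tau\to0$ from both sides, we get $\E_\P[u]=\E_{\P^f}[u]$. Thus $\P$ and $\P^f$ have the same Laplace functional, and $\P=\P^f$. This proves Theorem \ref{main}. \qed

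\smallskip
The same argument shows that $\tau\mapsto\E_{\P^{f+\tau u}}[u]$ is continuous. It is a supergradient of the concave function $\tau\mapsto\min\F^{f+\tau u}$, and Corollary \ref{cor:C1} follows.

\begin{remark}
Let $s<0$. By Proposition \ref{prop:fluct}, $\sum_{r\text{ dyadic}}r^{s/2}a(0,r)$ is integrable. So the height $h$, normalised as in Section \ref{sec:exchange}, is a stationary integrable random function under $\P^f$. Discrepancies are therefore bounded in $L^1$, and $e^{2\pi ih(0)}$ is a non-constant eigenfunction of translations. This is the symmetry breaking of \cite{AGL}, here at every temperature and for every admissible $f$. For $f=0$, see \cite{Kun,AM,DD,Pei}.
\end{remark}

\appendix
\section{Miscellaneous proofs}\label{sec:app}
\subsection{Proof of Lemma \ref{lem:recovery}}\label{app:recovery}
Fix $\eta\in(0,\frac12)$, and let $J:=\lceil\eta N^{1/(1-s)}\rceil$ and $M:=N-J$. By Lemma \ref{lem:energy}(2), $\E[\nu([0,M))^2]\preceq1+N^{1+s}=o(J^2)$. So the event $\mathsf B:=\{|\nu([0,M))|\le J/2\}$ has probability $1-o(1)$.

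Sample $\C$ from $\P(\cdot\,|\,\mathsf B)$ and keep its restriction to $[0,M)$. There are $n\in[J/2,3J/2]$ points missing. Cut $[M,N)$ into $n$ equal intervals and place one independent uniform point in each. Let $\mu_N$ be the resulting law. We will let $N\to\infty$ and then $\eta\to0$; a diagonal choice of $\eta$ then gives the lemma. In this limit $\bar\mu_N\to\P$.

\subsubsection*{Entropy}
The restriction to $[0,M)$ has entropy at most $(M\SRE(\P)+1)/\P(\mathsf B)-\log\P(\mathsf B)$. The new points add $J+n\log(n/J)=O(J)$.

\subsubsection*{Short scales}
Fix $R\ge1$. The pair term and the scales $t\le R$ in \eqref{W} are local and non-negative. Windows contained in $[0,M)$ contribute at most the corresponding terms for $\P$, divided by $\P(\mathsf B)$. The other windows contribute $O_R(J/N)$, since the new points have a bounded conditional intensity.

\subsubsection*{Long scales}
Let $w(k):=|k|^{s-1}(1+R|k|)^{-4}$. Below, sums run over $k\in\frac{2\pi}N\Z\setminus\{0\}$. By Parseval's identity, the scales $t>R$ contribute at most a constant times
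\[
N^{-2}\sum_kw(k)\,\E\Big|\int_{[0,N)}e^{ikx}d\nu_N\Big|^2,\qquad\nu_N=\nu\one_{[0,M)}-\nu([0,M))\,U+\xi.
\]
Here $U$ is the uniform probability on $[M,N)$, and $\xi$ is the sum of the new points minus $nU$. By independence, $\E|\xi(e^{ik\cdot})|^2\preceq J\min(1,k^2)$, so $\xi$ contributes $O(J/N)$.

Up to a factor $1/\P(\mathsf B)$, the other two terms contribute at most $\int m_N\,dS$, where
\[
m_N(q):=N^{-2}\sum_kw(k)|\hat\varphi_k(q)|^2,\qquad\varphi_k:=(e^{ikx}-U_k)\one_{[0,M)},\qquad U_k:=\int e^{ikx}dU.
\]
Let $\sigma(q):=\min(N,1/|q|)$. We have $|U_k|\preceq\min(1,1/(J|k|))$. Since $e^{ikN}=1$, both boundary values of $\varphi_k$ are $O(\min(1,J|k|))$. Integrating directly, and then by parts, we get
\[
|\hat\varphi_k(q)|\preceq\sigma(q-k)+|U_k|\sigma(q),\qquad|\hat\varphi_k(q)|\preceq\frac{\min(1,J|k|)+|k|\sigma(q-k)}{|q|}.
\]

For $|k|\ge|q|/2$ we use the first bound. As $\sum_k\sigma(q-k)^2\preceq N^2$, these terms contribute
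\[
O(w(q))+O_\eta\big(N^{-1}\sigma(q)^{2-s}\big).
\]
When $s=0$, the second term uses the decay of $U_k$ and $J\ge\eta N$.

Terms with $|k|<|q|/2$ exist only if $|q|\ge1/N$, and for them we use the second bound. Choose $b$ with $-s<b<\min(2,1-s)$, so that $J^b=o(N)$. Using $\min(1,J|k|)^2\le(J|k|)^b$, these terms contribute at most a constant times
\[
N^{-1}J^bq^{-2}\min(1,|q|)^{s+b}+N^{-1}q^{-4}\min(1,|q|)^{s+2}.
\]
This is $O(\omega(q))$ for $|q|\ge1/N$, since $J^b|q|^{b-1}/N\le\max(J^b/N,(J/N)^b)$ when $1/N\le|q|\le1$.

Altogether $m_N\preceq_\eta\omega$, and $\limsup_Nm_N(q)\preceq w(q)$ for $q\ne0$, with a constant independent of $\eta$ and $R$. By Fatou's lemma,
\[
\limsup_{N\to\infty}\W(\bar\mu_N)\le\W(\P)+O_R(\eta)+O\Big(\int w\,dS\Big).
\]
Let $\eta\to0$ and then $R\to\infty$. The last term vanishes by dominated convergence. \qed

\subsection{Proof of Lemma \ref{lem:elec}}\label{app:elec}
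Let $s=0$. We use three published facts.
\begin{enumerate}
\item $\W^{\mathrm{el}}$ is lower semi-continuous on stationary processes \cite[Section 3]{LS}.
\item The electric energy of an $N$-periodic configuration with $N$ distinct points per period is at most $-\frac1N\sum_{i\ne j}\log|2\sin\frac{\pi(x_i-x_j)}N|+\log\frac N{2\pi}$, see \cite{SS,PS}.
\item (Large box approximation \cite[Section 5]{EHL}.) Let $\W^{\mathrm{el}}(\P)$ and $\SRE(\P)$ be finite, and let $\eta>0$. For $\sigma$ small and $R$ a large integer, there is a random configuration of $2R$ points in $[-R,R]$ with two properties. On $[-(1-\sigma)R,(1-\sigma)R]$ it has the law of $\P$ conditioned on an event of probability at least $1-\eta$. With the background on $[-R,R]$, it satisfies $\E\iint_{x\ne y}g(x-y)\,d\nu d\nu\le2R(\W^{\mathrm{el}}(\P)+\eta)$.
\end{enumerate}
The quantity in (2) is $1/N$ times the bracket in \eqref{HN}. Hence $\W^{\mathrm{el}}(\bar\mu_N)\le\W(\bar\mu_N)$ for the sequence of Lemma \ref{lem:recovery}. By (1), $\W^{\mathrm{el}}(\P)\le\W(\P)$.

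Conversely, apply \eqref{finite} to the configuration in (3). The terms involving $g_1$ and the background, together with $2Rc_1$, are at least $2Rc_0-O(1)$. What remains is the integral over positions of the non-negative local quantities appearing in \eqref{W}. Keep only the scales $t\le T$ and the windows inside $[-(1-\sigma)R,(1-\sigma)R]$, and truncate these quantities at height $T$. The conditioning then changes their expectations by $O_T(\eta)$. Divide by $2R$ and let $R\to\infty$, then $\sigma,\eta\to0$, then $T\to\infty$. This gives $\W(\P)\le\W^{\mathrm{el}}(\P)$. \qed

\end{document}
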